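\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KW}{\mathbf{KW}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\HGr}{\mathrm{HGr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}

\title{Cellularity of hermitian $K$-theory without Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"ondigs, Spitzweck and {\O}stv{\ae}r proved that the motivic spectra representing hermitian $K$-theory and Witt-theory are cellular. We give a short proof from the definition of symplectic $K$-theory as a group completion. The group completion of an $E_\infty$-monoid $M$ is a colimit of finite powers of $M$, so it inherits cellularity from $M$. The only geometry left is an explicit open cover of the symplectic group.
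\end{abstract}

\section{Introduction}

A motivic spectrum is \emph{cellular} if it lies in the smallest class that contains the spheres $S^{p,q}$, $p,q\in\Z$, and is closed under equivalences and homotopy colimits \cite{DI}. We give a new proof of the following result.

\begin{theorem}[{R\"ondigs--Spitzweck--{\O}stv{\ae}r \cite[Theorem 1.1]{RSO}}]
Let $S$ be a regular noetherian separated scheme of finite Krull dimension with no point of residue characteristic two. Then hermitian $K$-theory $\KQ$ and Witt-theory $\KW$ are cellular in $\SH(S)$.
\end{theorem}

\paragraph{Previous work.}
The proof in \cite{RSO} has three main ingredients.
\begin{enumerate}
\item[(a)] Panin and Walter's geometric representability theorem $\KSp\simeq\Z\times\HGr$, where $\HGr$ is the infinite quaternionic Grassmannian, and the resulting model of $\KQ$ \cite[Theorem 12.3]{PW2}.
\item[(b)] Their structure theorems for a closed subscheme of the finite Grassmannian $\HGr(r,n)$, for its normal bundle, and for its open complement \cite[Theorems 4.1 and 5.1]{PW1}.
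\item[(c)] Homotopy purity, applied in a double induction to the Thom spaces of all multiples of the tautological bundles.
\end{enumerate}
Kumar \cite{Ku} extended the geometric model to bases on which $2$ need not be invertible. Kumar and R\"ondigs \cite{KR} identified his spectrum with that of Calm\`es, Harpaz and Nardin \cite{CHN}. These works also obtain cellularity from quaternionic Grassmannians, following \cite{RSO}.

Over a field, a second proof can be assembled from the literature. Wendt used the Schubert stratification to show that split reductive groups and their classifying spaces are stably cellular \cite[\S4]{We}. This can replace (b) and (c). That route still uses the representability theorem, in the form $\KSp\simeq\Z\times B\Sp$ \cite{PW2,ST}.

\paragraph{What is new.}
Our proof uses none of (a), (b), (c). It also uses neither the equivalence $\KSp\simeq\Z\times B\Sp$ nor the structure theory of reductive groups. The new observation is that \emph{group completion preserves stable cellularity}, for a formal reason. Hence no geometric model for $\KSp$ is needed, and the theorem reduces to linear algebra in $\Sp_{2n}$.

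The individual tools are classical. Lemma~\ref{lem:Sp} adapts Dugger and Isaksen's argument for $\mathrm{GL}_n$ \cite[Proposition 4.1]{DI}; over a field its statement is a case of \cite[Proposition 4.1]{We}. The passage from a group to its classifying space is as in \cite[Remark 4.3]{We}. The formula in Lemma~\ref{lem:gp} is a form of Quillen's $S^{-1}S$-construction \cite{Gr}; see also \cite{Le}. We prove all of these steps below.

\section{Definitions}

\paragraph{Stably cellular presheaves.}
A \emph{presheaf} is a presheaf of spaces on the category of smooth $S$-schemes of finite type. All limits and colimits are homotopy limits and colimits. By the construction of $\SH(S)$, the functor $\Sigma^\infty_+$ from presheaves to $\SH(S)$ preserves colimits, takes finite products to smash products, and inverts motivic equivalences. Motivic equivalences include the map $\A^1\to S$ and every map that is an equivalence on all Zariski stalks.

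A presheaf $X$ is \emph{stably cellular} if $\Sigma^\infty_+X$ is cellular. This depends only on the motivic equivalence class of $X$. We use three formal rules, as in \cite[\S\S2--3]{DI}.
\begin{enumerate}
\item[(C1)] \emph{Colimits and finite products of stably cellular presheaves are stably cellular.} For products, note that the smash product preserves colimits in each variable and takes pairs of spheres to spheres. For the same reason, each $\Sigma^{p,q}$ preserves cellular spectra.

\item[(C2)] \emph{A pointed presheaf $X$ is stably cellular if and only if $\Sigma^\infty X$ is cellular.} This follows from the split cofiber sequence $S^{0,0}\to\Sigma^\infty_+X\to\Sigma^\infty X$. In particular, $\Gm=S^{1,1}$ and $\A^1$ are stably cellular.

\item[(C3)] \emph{A smooth scheme $X$ with a finite open cover $\{U_i\}$ is stably cellular if $U_I=\bigcap_{i\in I}U_i$ is stably cellular for every nonempty set $I$ of indices.} Indeed, the colimit of the \v{C}ech nerve maps to $X$ by a stalkwise equivalence, and the terms of the \v{C}ech nerve are coproducts of the $U_I$.
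\end{enumerate}

\paragraph{The spectra $\KQ$ and $\KW$.}
An $E_\infty$-monoid in spaces is \emph{grouplike} if its $\pi_0$ is a group. \emph{Group completion}, $M\mapsto M^{\gp}$, is the left adjoint to the inclusion of the grouplike $E_\infty$-monoids; its classical model is $\Omega BM$. We apply it to presheaves sectionwise.

Let $\Symp(U)$ be the groupoid of vector bundles on $U$ equipped with a nondegenerate alternating form, with isometries as morphisms. Orthogonal sum makes $\Symp$ a presheaf of $E_\infty$-monoids. Put
\[
\KSp=\Symp^{\gp}.
\]
Its value on $\Spec R$ is Karoubi's symplectic $K$-theory space of $R$.

Hermitian $K$-theory is a $\PP^1$-spectrum $\KQ=(\KQ_0,\KQ_1,\dots)$ whose spaces repeat with period four. The only feature of its construction that we use is that there are motivic equivalences
\begin{equation}\label{eq:KQ}
\KQ_{4k+2}\simeq\KSp\qquad(k\geq0).
\end{equation}
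In Hornbostel's construction \cite{Ho}, these spaces are by definition fibrant replacements of symplectic $K$-theory.\footnote{Some authors build $\KQ$ from Schlichting's Grothendieck--Witt spaces instead. Then $\KQ_{4k+2}$ is a fibrant replacement of the Grothendieck--Witt space of skew-symmetric forms \cite[\S\S1, 4]{PW2}. On affine $\Z[\frac12]$-schemes this space agrees naturally with Karoubi's \cite[Appendix A]{Sch}, so \eqref{eq:KQ} holds in that model too.}

Witt-theory is obtained from $\KQ$ by inverting the Hopf map $\eta$:
\begin{equation}\label{eq:KW}
\KW\simeq\colim\bigl(\KQ\xrightarrow{\ \eta\ }\Sigma^{-1,-1}\KQ\xrightarrow{\ \eta\ }\Sigma^{-2,-2}\KQ\xrightarrow{\ \eta\ }\cdots\bigr).
\end{equation}
This description \cite[Theorem 6.5]{An} is often taken as the definition, and it is the one used in \cite{RSO}.

\section{The proof}

Let $H^n$ be the free module with basis $\mathcal B=\{e_1,f_1,\dots,e_n,f_n\}$ and the standard alternating form $\omega$. Thus $\omega(e_i,f_i)=1=-\omega(f_i,e_i)$, and all other pairs of basis vectors are orthogonal. Its isometry group is the smooth $S$-scheme $\Sp_{2n}$.

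\begin{lemma}\label{lem:Sp}
The scheme $\Sp_{2n}$ is stably cellular for every $n\geq0$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $\Sp_0=S$. Let $n\geq1$, and let $\Spec R$ be an affine scheme over $S$. By recording the images of $e_1$, of $f_1$, and of the remaining basis vectors, we identify $\Sp_{2n}(R)$ with the set of triples $(v,w,\varphi)$, where
\[
v,w\in H^n_R,\qquad \omega(v,w)=1,\qquad
\varphi\colon H^{n-1}_R\xrightarrow{\ \cong\ }\langle v,w\rangle^\perp\ \text{ is an isometry.}
\]
If $w=\sum_{c\in\mathcal B}w_c\,c$, the middle condition reads
\begin{equation}\label{eq:unimodular}
\sum_{c\in\mathcal B}w_c\,\omega(v,c)=1.
\end{equation}
Hence the open subschemes $U_c=\{\omega(v,c)\text{ is invertible}\}$, for $c\in\mathcal B$, cover $\Sp_{2n}$. We claim that, for every nonempty $I\subseteq\mathcal B$,
\begin{equation}\label{eq:chart}
U_I\;\cong\;\bigl(\Gm^{|I|}\times\A^{2n-|I|}\bigr)\times\A^{2n-1}\times\Sp_{2n-2}.
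\end{equation}
By (C1)--(C3) and the induction hypothesis, this proves the lemma.

Fix $b\in I$. We describe the points of $U_I(R)$ by choosing $v$, $w$ and $\varphi$ in turn.

\emph{The choice of $v$.} Up to sign and order, the elements $\omega(v,c)$ are the coordinates of $v$. Those with $c\in I$ are required to be units. This gives the first factor of \eqref{eq:chart}.

\emph{The choice of $w$.} Since $\omega(v,b)$ is a unit, \eqref{eq:unimodular} determines $w_b$ from the other $2n-1$ coordinates of $w$, which are arbitrary. This gives the second factor.

\emph{The choice of $\varphi$.} Whenever $\omega(x,y)$ is a unit, we have $H^n_R=Rx\oplus Ry\oplus\langle x,y\rangle^\perp$ and $x^\perp=Rx\oplus\langle x,y\rangle^\perp$. So the quotient map $\langle x,y\rangle^\perp\to x^\perp/Rx$ is an isometry. Applying this to the pairs $(v,w)$, $(v,b)$ and $(b,v)$ gives an isometry
\[
\theta\colon\ \langle v,w\rangle^\perp\;\cong\;v^\perp/Rv\;\cong\;\langle v,b\rangle^\perp\;\cong\;b^\perp/Rb\;\cong\;H^{n-1}_R .
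\]
The last identification uses the $n-1$ pairs $(e_i,f_i)$ that do not contain $b$. Now $\varphi\mapsto\theta\varphi$ is a bijection from the possible $\varphi$ to $\Sp_{2n-2}(R)$. This gives the third factor.

All three identifications are natural in $R$, which proves \eqref{eq:chart}.
\end{proof}

\begin{lemma}\label{lem:Symp}
The presheaf $\Symp$ is stably cellular.
\end{lemma}

\begin{proof}
Let $B\Sp_{2n}=\colim_{[k]\in\Delta^{\op}}(\Sp_{2n})^k$ be the sectionwise classifying space. The objects $H^n$ and their automorphisms define a map
\[
\coprod_{n\geq0}B\Sp_{2n}\longrightarrow\Symp .
\]
Its source is stably cellular by Lemma~\ref{lem:Sp} and (C1), so it suffices to show that it is an equivalence on Zariski stalks. This amounts to saying that every symplectic module over a local ring is isometric to $H^n$ for a unique $n$.

Such a module is free. If it is nonzero, choose a basis vector $v$. By nondegeneracy there is a vector $w$ that pairs with $v$ to $1$. Then $\langle v,w\rangle\cong H^1$ is an orthogonal summand, and induction on the rank gives the required isometry. The rank determines $n$.
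\end{proof}

\begin{lemma}\label{lem:gp}
For an $E_\infty$-monoid $M$ there are a simplicial space $[k]\mapsto M^{k+2}$ and an equivalence
\[
M^{\gp}\;\simeq\;\colim_{[k]\in\Delta^{\op}}M^{k+2},
\]
both natural in $M$. Consequently, if a presheaf of $E_\infty$-monoids is stably cellular, then so is its group completion.
\end{lemma}

\begin{proof}
As in the construction of $\Z$ from $\mathbf N$, we take pairs modulo the diagonal. Let $Q$ be the pushout, in $E_\infty$-monoids, of
\[
0\longleftarrow M\xrightarrow{\ \mathrm{diag}\ }M\times M .
\]
Any pushout $X\amalg_MY$ is the colimit of the bar construction $[k]\mapsto X\amalg M^{\amalg k}\amalg Y$. For $E_\infty$-monoids, finite coproducts are products, and colimits over $\Delta^{\op}$ are computed on underlying spaces \cite[\S\S3.2.3--3.2.4]{HA}. So the underlying space of $Q$ is $\colim_{[k]}M^{k+2}$.

We check that the map $M\to M\times M\to Q$ given by the first factor is a group completion. Every element of $\pi_0Q$ is the class $[a,b]$ of a pair in $\pi_0M\times\pi_0M$, and
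\[
[a,b]+[b,a]=[a+b,a+b]=0.
\]
Thus $Q$ is grouplike. Now let $N$ be any grouplike $E_\infty$-monoid, and let $A=\Map(M,N)$ be the space of $E_\infty$-maps. Since $M\times M$ is also a coproduct, the definition of $Q$ gives
\[
\Map(Q,N)\simeq\operatorname{fib}\bigl(A\times A\xrightarrow{\ +\ }A\bigr),
\]
with the fiber taken over $0$. The shear map $(x,y)\mapsto(x,x+y)$ is an equivalence of $N\times N$, and hence of $A\times A$. The first projection therefore identifies this fiber with $A=\Map(M,N)$. This is the universal property of $M^{\gp}$.

The construction is functorial in $M$. Products and colimits of presheaves are computed sectionwise, so the formula also holds for presheaves of $E_\infty$-monoids. The last assertion now follows from (C1).
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemmas~\ref{lem:Symp} and~\ref{lem:gp}, the presheaf $\KSp=\Symp^{\gp}$ is stably cellular. By \eqref{eq:KQ} and (C2), the spectrum $\Sigma^\infty\KQ_n$ is cellular whenever $n\equiv2\pmod4$.

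Every $\PP^1$-spectrum $E$ is the colimit of its truncations $(E_0,\dots,E_n,\PP^1\wedge E_n,\dots)$. This gives the standard presentation
\[
E\simeq\colim_n\,\Sigma^{-2n,-n}\Sigma^\infty E_n .
\]
Take $E=\KQ$ and restrict to the cofinal set of indices $n\equiv2\pmod4$. Then $\KQ$ is a colimit of cellular spectra, so it is cellular. By \eqref{eq:KW}, so is $\KW$.
\end{proof}

\paragraph{Remark.}
The three lemmas use neither the regularity of $S$ nor the invertibility of $2$. These hypotheses enter only through the descriptions \eqref{eq:KQ} and \eqref{eq:KW} of the two spectra.

\begin{thebibliography}{RS{\O}}
\small

\bibitem[An]{An}
A.~Ananyevskiy, \emph{On the relation of special linear algebraic cobordism to Witt groups}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[CHN]{CHN}
B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum representing hermitian $K$-theory}, arXiv:2402.15136.

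\bibitem[DI]{DI}
D.~Dugger and D.~C.~Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. \textbf{5} (2005), 615--652.

\bibitem[Gr]{Gr}
D.~Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. \textbf{551}, Springer, 1976, 217--240.

\bibitem[Ho]{Ho}
J.~Hornbostel, \emph{$\A^1$-representability of hermitian $K$-theory and Witt groups}, Topology \textbf{44} (2005), 661--687.

\bibitem[Ku]{Ku}
K.~Arun Kumar, \emph{Construction of the motivic cellular spectrum $\mathbf{KO}^{geo}$ over $\Spec(\Z)$}, New York J. Math. \textbf{30} (2024), 323--350.

\bibitem[KR]{KR}
K.~Arun Kumar and O.~R\"ondigs, \emph{A cellular absolute motivic ring spectrum representing Hermitian $K$-theory}, arXiv:2411.14857.

\bibitem[Le]{Le}
G.~Lehner, \emph{Group completion via the action $\infty$-category}, arXiv:2405.12118.

\bibitem[Lu]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

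\bibitem[PW1]{PW1}
I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

\bibitem[PW2]{PW2}
I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, arXiv:1011.0650.

\bibitem[RS{\O}]{RSO}
O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Cellularity of hermitian $K$-theory and Witt-theory}, arXiv:1603.05139.

\bibitem[Sch]{Sch}
M.~Schlichting, \emph{Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017), 1729--1844.

\bibitem[ST]{ST}
M.~Schlichting and G.~S.~Tripathi, \emph{Geometric models for higher Grothendieck--Witt groups in $\A^1$-homotopy theory}, arXiv:1309.5818.

\bibitem[We]{We}
M.~Wendt, \emph{More examples of motivic cell structures}, arXiv:1012.0454.

\end{thebibliography}

\end{document}
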